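# The sharp Sobolev threshold for propagation of singularities in the cutoff Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the singularities of bounded solutions of the spatially inhomogeneous Boltzmann equation with angular cutoff in three dimensions. Such a solution has the form $f=\Gamma_1f_0(x-tv,v)+\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ depend on $f$ and are not smooth. Boudin and Desvillettes showed that, near vacuum, they have Sobolev regularity of every order below $1/25$. For hard spheres and for hard, Maxwellian and moderately soft potentials, we prove without any smallness assumption that they are one full derivative smoother than $f_0$. Consequently, for data in $H^\alpha$, the $H^\beta$ wavefront set moves exactly by free transport when $\beta\le\alpha+1$. This range is sharp: collisions can create singularities of every order $\beta>\alpha+1$ on particle paths which start outside the support of the data. For hard potentials, we also show that a uniformly bounded solution with density bounded below is an arbitrarily smooth function plus an exponentially decaying remainder.

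**Keywords:** Boltzmann equation, propagation of singularities, Sobolev wavefront sets

## 1. Introduction

In this paper, we determine how far up the Sobolev scale the singularities of a rarefied gas move as if there were no collisions. Integrating the cutoff Boltzmann equation along particle paths gives

$$f(t,x,v)=\Gamma_1(t,x,v)\,f_0(x-tv,v)+\Gamma_2(t,x,v),\tag{1.1}$$

where $\Gamma_1$ is an attenuation factor and $\Gamma_2$ counts the particles which have collided. A singularity of $f_0$ can be identified in $f$ if it is stronger than those of $\Gamma_1$ and $\Gamma_2$. We show that these two functions gain one derivative over $f_0$, and we deduce an exact propagation law for Sobolev wavefront sets. We then show that the law fails at every higher order.

The expected picture is that singularities travel along free characteristics while their amplitude decays. See [18] for a review. In [4], the authors prove that $\Gamma_1,\Gamma_2\in H^\beta_{\rm loc}$ for $\beta<1/25$, for small solutions near vacuum and a class of bounded collision kernels. A decomposition of this type is obtained near a Maxwellian in [6], and for the Vlasov–Poisson–Boltzmann system in [1]. To our knowledge, the correct exponent was not known, nor was it known whether free transport describes the singularities of all orders. For merely bounded data we obtain the exponent $1$, with the endpoint included, and we prove that it is optimal.

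In [12], the author shows that discontinuities form at non-convex parts of a boundary and travel along grazing paths, and that solutions near equilibrium are continuous elsewhere. For bounded data our theorem is local in $x$, so it also applies in the interior of a domain, whatever the boundary condition. The new singularities that we construct are much weaker than jumps.

In [15], the authors consider the spatially homogeneous equation with hard potentials. They split each solution into an arbitrarily smooth part and an exponentially decaying part. In [8], results of this type, and a description of the strongest singularities, are obtained in the torus in perturbative regimes. We prove such a splitting for inhomogeneous solutions under an upper bound on $f$ and a lower bound on the density. Closeness to equilibrium is not required.

As in [4], we combine velocity averaging [7] with the smoothing of the gain operator, which was discovered in [13] and given a Fourier proof in [3]. The conversion of velocity regularity into spatial regularity is also the idea behind the mixture lemma of [14] for the linearized equation. We use averaging twice, before the collision and in dual form after it, and each use gains half a derivative. To avoid any loss in between, the collision must smooth in velocity by more than one derivative, shared between its input and its output. The non-linearity is handled by a paraproduct argument in the manner of [5].

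The sections are arranged as follows. Section 2 fixes the function spaces, and section 3 describes the collision model. In section 4, we prove the propagation theorem and the decay of the singular part. In section 5, we construct the solutions which show that the threshold is sharp.

## 2. Definitions

In this section, we collect the notation and the standard results that our proofs need.

1. We write $z=(x,v)\in\mathbb R^3\times\mathbb R^3$, with dual variable $\zeta=(\xi,\eta)$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The Fourier transform is $\hat u(\zeta)=\int e^{-iz\cdot\zeta}u\,dz$. It is never taken in time, and time ranges over $[0,T]$.
2. We fix $0\le\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{n\in\mathbb Z^3}\chi(\cdot-n)=1$, and set $\chi_{nm}(z)=\chi(x-n)\chi(v-m)$. We let $\tilde\chi_{nm}\ge0$ be the corresponding translates of a test function equal to $1$ on $[-1,1]^6$.
3. Free transport and integration along paths are written
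$$S_tu(x,v)=u(x-tv,v),\qquad u^\#(t)=S_{-t}u(t),\qquad \mathcal Du(t)=\int_0^tu^\#(s)\,ds.$$
We also write $\mathcal T=\partial_t+v\cdot\nabla_x$.

**Definition 2.1.** For functions of $(t,z)$, we define the norms

$$\|u\|_{X^{\alpha,\rho}}=\|\langle\zeta\rangle^\alpha\langle\eta\rangle^\rho\hat u\|_{L^2([0,T]\times\mathbb R^6)},\qquad \|u\|_{Y^\alpha}=\sup_t\|u(t)\|_{H^\alpha(\mathbb R^6)},$$

$$\|u\|_Z=\|u\|_\infty+\|\partial_tu\|_\infty .$$

**Definition 2.2.** Let $E$ be one of $L^\infty$, $H^\alpha$, $X^{\alpha,\rho}$, $Y^\alpha$, and put

$$\|u\|_{E,k}=\sup_{n,m}\,\langle m\rangle^k\|\chi_{nm}u\|_E .$$

We write $u\in E_{\rm rap}$ if this is finite for every $k$, and $u\in E_{\rm tem}$ if it is finite for some $k\in\mathbb R$. A family is *bounded* in $E_{\rm rap}$ (respectively $E_{\rm tem}$) if these norms are uniformly bounded for every $k$ (respectively for some $k$).

These classes require no decay in $x$, so they include periodic functions. By Peetre's inequality, multiplication by a test function is bounded on each $E$, uniformly over its translates. Hence $\chi_{nm}$ can be replaced by $\tilde\chi_{nm}$ in the definition.

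**Definition 2.3.** Let $\zeta_0\neq0$. We say $(z_0,\zeta_0)\notin \mathrm{WF}^\beta(u)$ if there are a test function $\varphi$ with $\varphi(z_0)\ne0$ and an open cone $V\ni\zeta_0$ such that $\langle\zeta\rangle^\beta\widehat{\varphi u}\in L^2(V)$.

We use the following facts on composition [16, section 5.3.4] and localization [17, section 2.4.7].

**Theorem 2.4.**

1. *Let $\beta>0$, and let $\Psi\in C^\infty(\mathbb R)$ have bounded derivatives of all orders, with $\Psi(0)=0$. There are $C,N$ such that, for real $u$,*
$$\|\Psi(u)\|_{H^\beta}\le C(1+\|u\|_\infty)^N\|u\|_{H^\beta}.$$
2. *For every $\rho\in\mathbb R$, $\|u\|_{H^\rho(\mathbb R^3)}^2$ is comparable to $\sum_m\|\chi(\cdot-m)u\|_{H^\rho(\mathbb R^3)}^2$.*

## 3. The collision geometry and physical model

In this section, we state the equation and identify the terms of (1.1). Two velocities $v,v_*$ and a direction $\sigma\in S^2$ determine

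$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .$$

The collision kernel is $|v-v_*|^\gamma b(\cos\theta)$, where

$$-3<\gamma\le1,\qquad 0\le b\in L^\infty(-1,1),\qquad \bar b:=\int_{S^2}b(\cos\theta)\,d\sigma>0 .$$

Hard spheres correspond to $\gamma=1$ and constant $b$. The gain operator and the collision frequency are

$$Q^+(g,h)(v)=\iint|v-v_*|^\gamma b(\cos\theta)\,g(v')h(v_*')\,d\sigma\,dv_*,\qquad Lg=\bar b\,|\cdot|^\gamma*_vg,$$

and the Boltzmann equation is

$$\mathcal Tf=Q^+(f,f)-fLf,\qquad f(0)=f_0.\tag{3.1}$$

By conservation of energy, both $\langle v\rangle$ and $\langle v_*\rangle$ are at most $\langle v'\rangle\langle v_*'\rangle$. It follows that

$$g,h\in L^\infty_{\rm rap}\quad\Longrightarrow\quad Q^+(g,h)\in L^\infty_{\rm rap},\qquad |Lg|\le C\langle v\rangle^\gamma.\tag{3.2}$$

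**Definition 3.1.** A *bounded solution* on $[0,T]$ is a function $0\le f\in L^\infty_{\rm rap}$ such that $f^\#=f_0+\mathcal D(Q^+(f,f)-fLf)$ at every time.

Such solutions are known to exist locally in time for data with a Gaussian bound [11], and globally near vacuum [10] or near equilibrium [9], under the assumptions on the kernel made in those papers.

For $0\le g\in L^\infty_{\rm rap}$, define

$$A=\mathcal DLg,\qquad P=\mathcal DQ^+(g,g),\qquad G(t)=\int_0^te^{A(s)-A(t)}\,\partial_sP(s)\,ds.\tag{3.3}$$

If $g=f$ is a bounded solution, then solving (3.1) along each path gives

$$f^\#(t)=e^{-A(t)}f_0+G(t).\tag{3.4}$$

This is (1.1), with $\Gamma_1^\#=e^{-A}$ and $\Gamma_2^\#=G$.

## 4. Main microlocal theorem

In this section, we show that a bounded solution with $f_0\in H^\alpha_{\rm rap}$ satisfies

$$\mathrm{WF}^\beta(f(t))=\{(x+tv,\,v;\ \xi,\,\eta-t\xi):(x,v;\xi,\eta)\in \mathrm{WF}^\beta(f_0)\}\tag{4.1}$$

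for $0<\beta\le\alpha+\kappa$. The gain $\kappa$ and an auxiliary exponent $r$ are fixed as follows.

- If $\gamma>-2$, then $\kappa=1$ and $1<2r<\min\{3/2,\,3+\gamma\}$.
- If $\gamma\le-2$, then $\kappa$ is any number in $(0,3+\gamma)$, and $2r=\kappa$.

All inclusions below come from estimates, so they take bounded families to bounded families. The constants in sections 4.1–4.4 depend on $b$ only through an upper bound for $\|b\|_\infty$.

### 4.1. Reformulation as an attenuated transport problem

For $\alpha\ge0$, let $\mathcal K^\alpha$ be the class of $g\in L^\infty_{\rm rap}$ such that

$$g^\#=g(0)+\mathcal Dq,\qquad g(0)\in H^\alpha_{\rm rap},\qquad q\in X^{\alpha,0}_{\rm rap}.$$

A family is bounded in $\mathcal K^\alpha$ if $g$, $g(0)$ and $q$ are bounded in these classes. By (3.2), every bounded solution lies in $\mathcal K^0$.

We study (3.1) through the linear problem

$$\mathcal Tu+uLg=q,\qquad u(0)=u_0,\tag{4.2}$$

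whose solution, with $A=\mathcal DLg$, is

$$u^\#(t)=e^{-A(t)}u_0+\int_0^te^{A(s)-A(t)}q^\#(s)\,ds.\tag{4.3}$$

We have $\widehat{S_tu}(\xi,\eta)=\hat u(\xi,\eta+t\xi)$. Also, $\chi_{n'm'}S_t(\chi_{nm}u)$ vanishes unless

$$|m-m'|\le2,\qquad |n'-tm'-n|\le C\langle t\rangle.\tag{4.4}$$

Therefore, for $\alpha\geq 0$ and all real $t$,

$$\|S_tu\|_{H^\alpha,k}\le C_{\alpha,k}\langle t\rangle^{\alpha+3}\|u\|_{H^\alpha,k}.\tag{4.5}$$

For given $(n',m')$, only $O(\langle m'\rangle^3)$ pairs $(n,m)$ satisfy (4.4) for some $|t|\le T$. Thus global estimates for $S_t$ and $\mathcal D$ pass to the rapid and tempered classes. In particular, $u\mapsto u^\#$ and its inverse preserve the classes built on $L^\infty$, $X^{\alpha,0}$ and $Y^\alpha$, and $\mathcal K^\alpha\subset Y^\alpha_{\rm rap}$.

### 4.2. Smoothing properties of transport and collisions

We begin with a form of velocity averaging and its dual.

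**Lemma 4.1.** *Let $\alpha\ge0$. Then $\mathcal K^\alpha\subset X^{\alpha+\kappa/2,-r}_{\rm rap}$. Moreover, $\mathcal D$ maps $X^{\alpha,r}_{\rm rap}$ to $Y^{\alpha+\kappa/2}_{\rm rap}$, and $X^{\alpha,r}_{\rm tem}$ to $Y^{\alpha+\kappa/2}_{\rm tem}$.*

*Proof.* We claim that

$$\int_{-T}^T\langle\eta-t\xi\rangle^{-2r}dt\le C\langle\zeta\rangle^{-\kappa}.\tag{4.6}$$

If $|\eta|\ge2(1+T)|\xi|$, then $|\eta-t\xi|\ge c|\zeta|$, and we use $2r\ge\kappa$. Otherwise $|\zeta|\le C|\xi|$, and $|\eta-t\xi|\ge|\xi||t-t_0|$ with $t_0=\eta\cdot\xi/|\xi|^2$. The integral is then at most $\int_{-T}^T\langle t\xi\rangle^{-2r}dt\le C\langle\xi\rangle^{-\kappa}$, since $2r\ne1$ and $\kappa=\min\{1,2r\}$. This proves (4.6).

The weights $\langle(\xi,\eta-t\xi)\rangle$ and $\langle\zeta\rangle$ are comparable for $|t|\le T$. A change of variables and (4.6) give

$$\|S_tu_0\|_{X^{\alpha+\kappa/2,-r}}\le C\|u_0\|_{H^\alpha}.$$

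We apply this, with Minkowski's inequality, to $g(t)=S_tg(0)+\int_0^tS_{t-s}q(s)\,ds$. After localization, this gives the first claim.

Next, $\widehat{\mathcal Du}(t,\zeta)=\int_0^t\hat u(s,\xi,\eta-s\xi)\,ds$. By Cauchy–Schwarz and (4.6),

$$|\widehat{\mathcal Du}(t,\zeta)|^2\le C\langle\zeta\rangle^{-\kappa}\int_0^T\langle\eta-s\xi\rangle^{2r}|\hat u(s,\xi,\eta-s\xi)|^2ds.$$

Hence $\|\mathcal Du\|_{Y^{\alpha+\kappa/2}}\le C\|u\|_{X^{\alpha,r}}$, and we localize again. ∎

To join the two halves of Lemma 4.1, the collision operators must map $H^{-r}_v$ to $H^r_v$. When $\kappa=1$, the total order $2r$ exceeds the one derivative given by [3, 13], so we include a proof.

**Lemma 4.2.** *Let $R\ge1$.*

1. *If $g,h\in L^\infty(\mathbb R^3)$ are supported in $|v|\le R$, then*
$$\|Q^+(g,h)\|_{H^r}+\|Q^+(h,g)\|_{H^r}\le CR^{3+\gamma}\|g\|_{H^{-r}}\|h\|_\infty .$$
2. *There is $K_R\in L^1(\mathbb R^3)$, equal to $\bar b|v|^\gamma$ for $0<|v|\le2R$, with $|\hat K_R(\eta)|\le CR^{3+\gamma}\langle\eta\rangle^{-2r}$.*

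*Proof.* Exchanging $g$ and $h$ amounts to replacing $b(\cos\theta)$ by $b(-\cos\theta)$, so it is enough to treat $Q^+(g,h)$. For a radial function $\phi$, let $Q_\phi$ be the gain operator with $\phi(v-v_*)$ in place of $|v-v_*|^\gamma$.

*Step 1.* Put $\eta^\pm=(\eta\pm|\eta|\sigma)/2$. These vectors are orthogonal and their sum is $\eta$. For $U,V\ge0$, define the symmetric form

$$I(U,V)(\eta)=\int_{S^2}U(\eta^+)V(\eta^-)\,d\sigma.$$

Suppose that $U$ is supported in $\mu\le|p|\le2\mu$ and $V$ in $\lambda\le|q|\le2\lambda$, where $\mu\le\lambda$. Then $I(U,V)$ is supported in $\lambda\le|\eta|\le3\lambda$. We claim that

$$\|I(U,V)\|_2\le C\lambda^{-3/2}\|U\|_2\|V\|_2.\tag{4.7}$$

Split $U$ and $V$ into a fixed number of pieces supported in cones of angular diameter at most $\pi/12$. A pair of cones contributes only if it contains an orthogonal pair of vectors. We may therefore assume that $|p\times q|\ge\mu\lambda/2$ for all $p\in\operatorname{supp}U$ and $q\in\operatorname{supp}V$.

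The image of $d\sigma$ under either map $\sigma\mapsto\eta^\pm$ is $4|\eta|^{-1}\delta(p\cdot\eta-|p|^2)\,dp$. By Cauchy–Schwarz,

$$
\begin{aligned}
I(U,V)(\eta)^2&\le\int U(\eta^+)^2d\sigma\int V(\eta^-)^2\,1_{|\eta^+|\le2\mu}\,d\sigma\\
&=\frac{16}{|\eta|^2}\iint U(p)^2V(q)^2\,1_{|\eta-q|\le2\mu}\,\delta(p\cdot\eta-|p|^2)\,\delta(q\cdot\eta-|q|^2)\,dp\,dq .
\end{aligned}
$$

We integrate over $|\eta|\ge\lambda$ using the coarea formula. For fixed $p,q$, the two delta functions give arc length on a line, divided by $|p\times q|$. The part of this line in $|\eta-q|\le2\mu$ has length at most $4\mu$. The total factor is at most $C\lambda^{-2}\mu/(\mu\lambda)$, which proves (4.7).

*Step 2.* Suppose that $g$ and $h$ are supported in a ball of radius $4$. Bobylev's identity [2] states that

$$\widehat{Q_1(g,h)}(\eta)=\int_{S^2}b(\sigma\cdot\eta/|\eta|)\,\hat g(\eta^+)\hat h(\eta^-)\,d\sigma .$$

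Put $U=\langle\cdot\rangle^{-r}|\hat g|$ and $V=|\hat h|$. Since $|\eta^+|\le|\eta|$,

$$\langle\eta\rangle^r|\widehat{Q_1(g,h)}|\le C\langle\eta\rangle^{2r}I(U,V).$$

The support condition gives $\sup_{|p|\le2}|\hat g(p)|\le C\|g\|_{H^{-r}}$. Hence the part of $U$ in the dyadic shell of radius $\mu$ has $L^2$ norm at most $C\min\{1,\mu^{3/2}\}\|g\|_{H^{-r}}$. The same holds for $V$, with $\|h\|_2$. Since $2r<3/2$, the dyadic sum

$$\sum_{\mu\le\lambda}\langle\lambda\rangle^{2r}\lambda^{-3/2}\min\{1,\mu^{3/2}\}\min\{1,\lambda^{3/2}\}$$

converges. Thus (4.7) yields

$$\|Q_1(g,h)\|_{H^r}\le C\|g\|_{H^{-r}}\|h\|_2.\tag{4.8}$$

*Step 3.* Choose a smooth radial $\phi$, supported in $1/2\le|v|\le2$, such that

$$|v|^\gamma=\sum_{\ell\in2^{\mathbb Z}}\ell^\gamma\phi(v/\ell).$$

Since $|v-v_*|=|v'-v_*'|$,

$$Q_\phi(g,h)=(2\pi)^{-3}\int\hat\phi(p)\,Q_1(e^{ip\cdot v}g,\,e^{-ip\cdot v}h)\,dp .$$

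Multiplication by $e^{ip\cdot v}$ has norm $O(\langle p\rangle^r)$ on $H^{-r}$, so (4.8) also holds for $Q_\phi$. For general $g$ and $h$, we have

$$Q_\phi(g,h)=\sum_mQ_\phi\big(\chi(\cdot-m)g,\ 1_{|v-m|\le4}\,h\big),$$

and the $m$th term is supported in $|v-m|\le4$. Theorem 2.4(2) now gives $\|Q_\phi(g,h)\|_{H^r}\le C\|g\|_{H^{-r}}\|h\|_\infty$, with a constant independent of the supports. After rescaling, this reads

$$\|\langle\ell D\rangle^rQ_{\phi(\cdot/\ell)}(g,h)\|_2\le C\ell^3\|\langle\ell D\rangle^{-r}g\|_2\|h\|_\infty .$$

We have $\langle\ell\eta\rangle\ge\min\{1,\ell\}\langle\eta\rangle$, and only scales $\ell\le4R$ contribute to $Q^+(g,h)$. Since $2r<3+\gamma$,

$$\sum_{\ell\le4R}\ell^{3+\gamma}\min\{1,\ell\}^{-2r}\le CR^{3+\gamma}.$$

This proves (1). For (2), take $K_R=\bar b\sum_{\ell\le4R}\ell^\gamma\phi(\cdot/\ell)$, and use $|\hat\phi(\ell\eta)|\le C\langle\ell\eta\rangle^{-2r}$ and the same sum. ∎

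### 4.3. Regularity of products

We need product estimates for several bilinear maps, and we prove them together. Let $E_1$ and $E_2$ be Hilbert spaces whose norms have the form

$$\Big(\iint\langle\eta\rangle^{2\rho}|\hat u(t,\zeta)|^2\,d\zeta\,d\mu(t)\Big)^{1/2}.$$

Each has its own finite measure $\mu$ and exponent $\rho$, with $\rho\le0$ for $E_1$. Put $E_i^\beta=\langle D_z\rangle^{-\beta}E_i$. Let $\|\cdot\|_*$ be either the supremum norm or the $Z$ norm.

**Lemma 4.3.** *Let $\mathcal B$ be a bilinear map which commutes with simultaneous translations in $z$. Suppose that*

$$\|\mathcal B(g,h)\|_{E_2}\le M\min\{\|g\|_{E_1}\|h\|_*,\ \|g\|_*\|h\|_{E_1}\}$$

*whenever $g,h$ have finite $*$-norm and are supported within distance $1$ of a compact set $K\subset\mathbb R^6$. Then, for $\beta>0$ and $g,h$ supported in $K$,*

$$\|\mathcal B(g,h)\|_{E_2^\beta}\le C_\beta M\big(\|g\|_{E_1^\beta}\|h\|_*+\|g\|_*\|h\|_{E_1^\beta}\big).\tag{4.9}$$

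*Proof.* Fix an integer $N>\beta$ and a test function $\varphi$, supported in the unit ball, with $\hat\varphi=1+O(|\zeta|^N)$. Put $g_j=\hat\varphi(2^{-j}D)g$ for $j\ge0$, and $g_{-1}=0$. These functions are supported within distance $1$ of $K$. For multi-indices $|\nu|\le N$,

$$\|\partial^\nu g_j\|_*\le C2^{j|\nu|}\|g\|_*,\qquad \|\partial^\nu(g_j-g_{j-1})\|_{E_1}\le2^{j(|\nu|-\beta)}c_j,$$

where $\|c\|_{\ell^2}\le C\|g\|_{E_1^\beta}$. The second bound holds because

$$\sum_{j\ge1}2^{2j(\beta-|\nu|)}|\zeta|^{2|\nu|}\,|\hat\varphi(2^{-j}\zeta)-\hat\varphi(2^{1-j}\zeta)|^2\le C|\zeta|^{2\beta}.$$

Define $h_j$ in the same way. Then $\mathcal B(g,h)=\sum_{j\ge0}u_j$ in $E_2$, where

$$u_j=\mathcal B(g_j-g_{j-1},h_j)+\mathcal B(g_{j-1},h_j-h_{j-1}).$$

Translation invariance gives the Leibniz rule for $\mathcal B$. Hence $\|\partial^\nu u_j\|_{E_2}\le2^{j(|\nu|-\beta)}d_j$ for $|\nu|\le N$, where $\|d\|_{\ell^2}$ is bounded by the right side of (4.9).

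Let $\Pi_k$ be the Fourier projection to $2^k\le\langle\zeta\rangle<2^{k+1}$. Then

$$2^{k\beta}\|\Pi_ku_j\|_{E_2}\le Cd_j\min\{2^{(k-j)\beta},\,2^{(j-k)(N-\beta)}\}.$$

Young's inequality for sequences completes the proof. ∎

**Corollary 4.4.** *Let $\beta>0$, and put $\mathcal I(g,h)(t)=\int_0^tg\,\partial_sh\,ds$. For compactly supported functions,*

$$\|gh\|_{H^\beta}\le C_\beta\big(\|g\|_{H^\beta}\|h\|_\infty+\|g\|_\infty\|h\|_{H^\beta}\big),\tag{4.10}$$

$$\|\mathcal I(g,h)\|_{Y^\beta}\le C_{\beta,T}\big(\|g\|_{Y^\beta}\|h\|_Z+\|g\|_Z\|h\|_{Y^\beta}\big).\tag{4.11}$$

*The constant in (4.11) also serves for all shorter time intervals.*

*Proof.* The classical estimate (4.10) is Lemma 4.3 for the pointwise product. For (4.11), fix $t$. Take $E_2=L^2(\mathbb R^6)$, and let $E_1$ have $\rho=0$ and the measure $ds+\delta_0+\delta_t$ on $[0,t]$. Clearly $\|\mathcal I(g,h)(t)\|_2\le C\|g\|_{E_1}\|h\|_Z$. The identity

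$$\mathcal I(g,h)(t)=g(t)h(t)-g(0)h(0)-\mathcal I(h,g)(t)$$

gives the same bound with $g$ and $h$ exchanged. Lemma 4.3 now applies. ∎

The next lemma is a standard consequence of Bony's decomposition [5]. We give the proof because the factor $a$ need not be continuous.

**Lemma 4.5.** *If $\beta>0$, $a\in H^\beta_{\rm loc}\cap L^\infty_{\rm loc}$ and $u\in L^\infty_{\rm loc}$, then $\mathrm{WF}^\beta(au)\subset\mathrm{WF}^\beta(u)$.*

*Proof.* Let $(z_0,\zeta_0)\notin\mathrm{WF}^\beta(u)$, and multiply both factors by the cutoff of Definition 2.3. We may then assume that $a\in H^\beta\cap L^\infty$, $u\in L^2\cap L^\infty$ and $\langle\zeta\rangle^\beta\hat u\in L^2(V)$. With the usual Littlewood–Paley blocks $\Delta_j$, $j\ge0$, write

$$au=\sum_k\Delta_ka\sum_{j<k+J}\Delta_ju+\sum_{j\ge J}\Delta_ju\sum_{k\le j-J}\Delta_ka .$$

The $k$th term of the first sum has spectrum in $|\zeta|\le C2^{k+J}$ and $L^2$ norm at most $C\|u\|_\infty\|\Delta_ka\|_2$. This sum lies in $H^\beta$, by the last step in the proof of Lemma 4.3.

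Fix a strictly smaller cone $V'$ about $\zeta_0$, and take $J$ large. The $j$th term of the second sum has spectrum in a shell $|\zeta|\simeq2^j$, and its Fourier transform on $V'$ depends only on $1_V\hat u$. The $L^2(V')$ norm of this transform is therefore at most $C\|a\|_\infty\|1_V\widehat{\Delta_ju}\|_2$. Summing squares with the weights $2^{2j\beta}$ proves the lemma. ∎

### 4.4. Propagation of singularities

We now combine the estimates above.

**Theorem 4.6.** *Let $\alpha\ge0$ and $g,h\in\mathcal K^\alpha$.*

1. *We have $Q^+(g,h)\in X^{\alpha+\kappa/2,r}_{\rm rap}$ and $Lg\in X^{\alpha+\kappa/2,r}_{\rm tem}$. Consequently, $\mathcal DQ^+(g,h)\in Y^{\alpha+\kappa}_{\rm rap}$ and $\mathcal DLg\in Y^{\alpha+\kappa}_{\rm tem}$.*
2. *If $g\ge0$, the functions in (3.3) satisfy $e^{-A}\in Y^{\alpha+\kappa}_{\rm tem}$ and $G\in Y^{\alpha+\kappa}_{\rm rap}$.*
3. *Let $g\ge0$ and $0<\beta\le\alpha+\kappa/2$. If $u_0\in H^\beta_{\rm rap}\cap L^\infty_{\rm rap}$ and $q\in X^{\beta,0}_{\rm rap}\cap L^\infty_{\rm rap}$, then the solution of (4.2) lies in $\mathcal K^\beta$.*

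*Proof.* (1) Put $\alpha'=\alpha+\kappa/2>0$. By Lemma 4.1, $g,h\in X^{\alpha',-r}_{\rm rap}$. Expand $Q^+(g,h)$ into the terms $Q^+(\chi_{nm}g,\chi_{n'm'}h)$, and put $R=3+|m|+|m'|$. A term vanishes unless $|n-n'|\le2$, and it is supported in $|x-n|\le2$, $|v|\le2R$.

The operator $Q^+$ commutes with translations in $z$. Squaring the estimate of Lemma 4.2(1) and integrating in $(t,x)$ gives the hypothesis of Lemma 4.3, with $E_1=X^{0,-r}$, $E_2=X^{0,r}$, the supremum norm, and $M=CR^{3+\gamma}$. So, for every $k$,

$$\|Q^+(\chi_{nm}g,\chi_{n'm'}h)\|_{X^{\alpha',r}}\le C_kR^{3+\gamma}\langle m\rangle^{-k}\langle m'\rangle^{-k}.$$

These bounds decay faster than any power of $R$. In view of the supports, summation gives $Q^+(g,h)\in X^{\alpha',r}_{\rm rap}$.

In $\chi_{n'm'}L(\chi_{nm}g)$ we may replace $L$ by convolution with $K_R$. By Lemma 4.2(2), this term has $X^{\alpha',r}$ norm at most $C_kR^{3+\gamma}\langle m\rangle^{-k}$. The sum over $m$ and $|n-n'|\le2$ is $O(\langle m'\rangle^{3+\gamma})$. The statements about $\mathcal D$ follow from Lemma 4.1.

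(2) Fix $t$, and put $a(s)=e^{A(s)-A(t)}$ for $0\le s\le t$. Since $g\ge0$, we have $A(t)-A(s)\ge0$. Choose $\Psi$ as in Theorem 2.4(1), with $\Psi(y)=e^{-y}-1$ for $y\ge0$. Then

$$\chi_{nm}a(s)=\chi_{nm}\big[1+\Psi\big(\tilde\chi_{nm}(A(t)-A(s))\big)\big].$$

By (1) and (3.2), $a\in Y^{\alpha+\kappa}_{\rm tem}$ on $[0,t]$, uniformly in $t$. Taking $s=0$ gives the claim for $e^{-A}$.

We also have $0<a\le1$ and $\partial_sa=a(Lg)^\#\in L^\infty_{\rm tem}$. Further, $P\in Y^{\alpha+\kappa}_{\rm rap}$ and $P,\partial_sP\in L^\infty_{\rm rap}$. Apply (4.11) on $[0,t]$ to

$$\chi_{nm}G(t)=\mathcal I(\tilde\chi_{nm}a,\ \chi_{nm}P)(t).$$

In each product on the right of (4.11), one factor grows at most polynomially in $m$ and the other decays rapidly. Hence $G\in Y^{\alpha+\kappa}_{\rm rap}$.

(3) By (4.3), (4.10) and the bounds on $a$, we have $u\in Y^\beta_{\rm rap}\cap L^\infty_{\rm rap}$. By (1) and (3.2), $Lg\in X^{\beta,0}_{\rm tem}\cap L^\infty_{\rm tem}$. Another use of (4.10) gives $\mathcal Tu=q-uLg\in X^{\beta,0}_{\rm rap}$. ∎

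Our main theorem follows. When $\alpha=0$, its hypothesis on $f_0$ holds for every bounded solution.

**Theorem 4.7.** *Let $f$ be a bounded solution on $[0,T]$ with $f_0\in H^\alpha_{\rm rap}$, where $\alpha\ge0$. Let $\kappa=1$ if $-2<\gamma\le1$, and let $0<\kappa<3+\gamma$ if $-3<\gamma\le-2$. Then $f\in\mathcal K^\alpha$, and (1.1) holds with*

$$\Gamma_1\in Y^{\alpha+\kappa}_{\rm tem},\qquad \Gamma_2\in Y^{\alpha+\kappa}_{\rm rap}.$$

*The propagation law (4.1) holds for every $t\in[0,T]$ and every $0<\beta\le\alpha+\kappa$.*

*Proof.* We know that $f\in\mathcal K^0$. Suppose that $f\in\mathcal K^{\alpha'}$ with $\alpha'<\alpha$, and put $\alpha''=\min\{\alpha,\alpha'+\kappa/2\}$. The function $f$ solves (4.2) with $g=f$ and $q=Q^+(f,f)$. Parts (1) and (3) of Theorem 4.6 give $f\in\mathcal K^{\alpha''}$. After finitely many steps, $f\in\mathcal K^\alpha$. Part (2) then gives the regularity of $\Gamma_1$ and $\Gamma_2$.

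Let $0<\beta\le\alpha+\kappa$. By Theorem 2.4(1), both $e^{-A(t)}$ and $e^{A(t)}$ lie in $H^\beta_{\rm loc}\cap L^\infty_{\rm loc}$. Since $G(t)\in H^\beta_{\rm loc}$, formula (3.4) and two applications of Lemma 4.5 give

$$\mathrm{WF}^\beta(f^\#(t))=\mathrm{WF}^\beta(e^{-A(t)}f_0)=\mathrm{WF}^\beta(f_0).$$

The linear change of variables $S_t$ turns this into (4.1). ∎

**Remark 4.8.** Let $\gamma>-2$. The functions $\mathcal T\Gamma_1$ and $\mathcal T\Gamma_2$ are locally bounded. Hence $\Gamma_1,\Gamma_2\in H^1_{\rm loc}$ jointly in $(t,x,v)$ for every bounded solution, which is the statement to compare with the exponent $1/25$ of [4]. If $f_0$ is compactly supported and smooth up to a jump across a smooth hypersurface, then any $\alpha<1/2$ is allowed, and (4.1) holds for all $0<\beta<3/2$.

**Corollary 4.9.** *Let $\Omega\subset\mathbb R^3$ be open. Let $f\ge0$ solve (3.1) along particle paths in $\Omega$, with $\langle v\rangle^kf$ bounded on $[0,T]\times\Omega\times\mathbb R^3$ for every $k$. Suppose that the closed segment from $x$ to $x+tv$ lies in $\Omega$. Then, for $0<\beta\le\kappa$,*

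$$(x,v;\xi,\eta)\in\mathrm{WF}^\beta(f_0)\iff(x+tv,v;\xi,\eta-t\xi)\in\mathrm{WF}^\beta(f(t)).$$

*Proof.* Take $0\le\psi\in C_c^\infty(\Omega)$ equal to $1$ near the segment. Then $g=\psi f\in\mathcal K^0$. Collisions are local in $x$, so (3.4) holds near $(x,v)$ with $A$ and $G$ formed from $g$. We conclude from Theorem 4.6 and Lemma 4.5 as before. ∎

### 4.5. Decay of the singular part

We now turn from the location of the singularities to their size. Iterating Theorem 4.6 shows that singularities of all orders are damped.

**Theorem 4.10.** *Let $0\le\gamma\le1$. Let $f$ be a bounded solution on every interval $[0,T]$, with $\langle v\rangle^kf$ bounded on $[0,\infty)\times\mathbb R^6$ for every $k$. Suppose that $\int f\,dv\ge\varrho>0$ for almost all $(t,x)$ with $t\ge t_0$. Then*

$$\nu_0:=\operatorname*{ess\,inf}_{t\ge t_0,\ x,\ v}Lf>0 .$$

*For every $\alpha\ge0$, there is $f^S\ge0$ such that, for all $k$ and all $0<c<\nu_0$,*

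$$\sup_{t\ge0}\|f^S(t)\|_{H^\alpha,k}<\infty,\qquad |f-f^S|\le C_{k,c}\,e^{-ct}\langle v\rangle^{-k}.$$

*Proof.* Since $f\le C\langle v\rangle^{-4}$, the ball $|v_*-v|\le\delta\langle v\rangle$ carries mass at most $C\delta^3$ when $\delta\le1/2$. Taking $\delta$ small, we find $Lf\ge c_0\langle v\rangle^\gamma$ for $t\ge t_0$, with $c_0>0$. In particular, $\nu_0>0$.

Put $f^{(0)}=f$, and define $f^{(j+1)}\ge0$ by

$$\mathcal Tf^{(j+1)}+f^{(j+1)}Lf^{(j)}=Q^+(f^{(j)},f^{(j)}),\qquad f^{(j+1)}(0)=0 .$$

We prove by induction that:

- (a) $|f-f^{(j)}|\le Ce^{-ct}\langle v\rangle^{-k}$ for all $k$ and all $0<c<\nu_0$;
- (b) for every $T$, the translates $f^{(j)}(t_1+\cdot)$, $t_1\ge0$, are bounded in $\mathcal K^{j/2}$ on $[0,T]$.

Both statements hold for $j=0$. Assume them for $j$, and write $u=f^{(j+1)}$. By (a), for $t\ge t_0$,

$$|L(f-f^{(j)})|\le Ce^{-ct}\langle v\rangle^\gamma\le Ce^{-ct}Lf .$$

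Given $c<c'<\nu_0$, it follows that $Lf^{(j)}\ge c'$ for large $t$. Also, $Lf^{(j)}\ge0$ at all times. So the attenuation factor of $f^{(j)}$ between times $s\le t$ is at most $Ce^{-c'(t-s)}$. Now

$$(\mathcal T+Lf^{(j)})(f-u)=Q^+(f,f)-Q^+(f^{(j)},f^{(j)})-fL(f-f^{(j)}).$$

By (a) and (3.2), the right side is $O(e^{-ct}\langle v\rangle^{-k})$ for every $k$. Formula (4.3) gives (a) for $u$. In particular, $u\in L^\infty_{\rm rap}$ uniformly in time.

Put $\beta=(j+1)/2$ and fix $k$. Form $A$ and $G$ from $g=f^{(j)}(t_1+\cdot)$, so that

$$u(t_1+T)=S_T\big(e^{-A(T)}u(t_1)+G(T)\big).$$

We apply (4.5), (4.10) and Theorem 4.6(2). In (4.10), the Sobolev norm of $u(t_1)$ is multiplied only by the supremum of $e^{-A(T)}$. Therefore

$$\|u(t_1+T)\|_{H^\beta,k}\le C\langle T\rangle^{\beta+3}e^{-c'T}\|u(t_1)\|_{H^\beta,k}+C_T,$$

where neither constant depends on $t_1$, and $C$ does not depend on $T$. Choose $T$ so that the coefficient is at most $1/2$. Since $u(0)=0$, Theorem 4.6(2) bounds the norm on $[0,T]$. Iteration bounds it for all times. Parts (1) and (3) of Theorem 4.6 now give (b) for $u$.

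To finish, take $f^S=f^{(j)}$ with $j\ge2\alpha$. ∎

## 5. Singularities created by collisions

In this section, we show that the gain of one derivative is optimal. Above that order, (4.1) fails even if the directions of the singularities are ignored.

**Theorem 5.1.** *Let $-2<\gamma\le1$ and $\alpha\ge0$. There are a continuous, compactly supported $f_0\ge0$, arbitrarily small in $H^\alpha\cap L^\infty$, a bounded solution $f$ on $[0,1]$ with datum $f_0$, and a test function $\tilde\varphi$ whose support is disjoint from that of $f_0$, such that*

$$\tilde\varphi f^\#(1)\notin H^\beta\qquad\text{for every }\beta>\alpha+1.$$

*In particular, for every such $\beta$, we have $\Gamma_2(1)\notin H^\beta_{\rm loc}$ and (4.1) fails.*

The proof occupies the rest of the section. We isolate the contribution of one collision, compute its response to an oscillation, and then add infinitely many oscillations to the data.

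### 5.1. The data and the single collision term

Choose unit vectors $e_0,\sigma_0$ such that $e_0\cdot\sigma_0\in(-1,1)$ lies in the essential support of $b$. Choose test functions $\psi_1,\psi_2\ge0$ on $\mathbb R^3$ with disjoint supports, such that $\psi_1(\pm\sigma_0)>0$ and $\psi_2(e_0)>0$. By considering $(v,v_*,\sigma)$ near $(e_0,-e_0,\sigma_0)$, we see that $\int Q^+(\psi_1,\psi_1)\psi_2\,dv>0$.

Let $\psi_0\ge0$ be a nonzero test function of $x$, and put

$$w=S_{-1/2}(\psi_0\psi_1),\qquad \varphi=S_{-1/2}(\psi_0\psi_2).$$

Fix a test function $\tilde\varphi$ equal to $1$ on $\operatorname{supp}\varphi$, with support disjoint from that of $w$. Write $\|g\|=\|g\|_{H^\alpha}+\|g\|_\infty$, and let

$$\mathcal G=\{g:\ w/2\le g\le3w/2,\ \ \|g-w\|\le1\}.$$

For $g\in\mathcal G$, we seek a solution $f=\epsilon F$, where

$$\mathcal TF=\epsilon\big(Q^+(F,F)-FLF\big),\qquad F(0)=g.\tag{5.1}$$

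Existence follows from a standard contraction argument. Let $M=e^{-(2-t)\langle v\rangle^2}$. For $0\le t\le1$,

$$Q^+(M,M)=M\,LM\le C_0\,\partial_tM .$$

Choose $c_1$ with $3w/2\le c_1M(0)$. Consider the map which sends $h$ to the solution of

$$\mathcal Tu+\epsilon uLh=\epsilon Q^+(h,h),\qquad u(0)=g.$$

For small $\epsilon$, it preserves the set $0\le h\le2c_1M$. Subtracting two such equations shows that its Lipschitz constant in the norm $\sup|h|/M$ is at most $6\epsilon C_0c_1$. Thus (5.1) has a solution in this set for $0<\epsilon\le\epsilon_0$, and two such solutions satisfy

$$|F_1-F_2|\le C\|g_1-g_2\|\,M.\tag{5.2}$$

The single collision term is

$$N[g]=\int_0^1S_{-s}Q^+(S_sg,S_sg)\,ds.$$

We call a family of maps $W_\epsilon$ on $\mathcal G$ *Lipschitz into* a class if the values $W_\epsilon[g]$ and the quotients $(W_\epsilon[g_1]-W_\epsilon[g_2])/\|g_1-g_2\|$ are bounded in that class, uniformly in $\epsilon$. Bounded linear and bilinear operations preserve this property.

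**Lemma 5.2.** *We have*

$$\Phi_\epsilon[g]:=\epsilon^{-1}\tilde\varphi F^\#(1)=\tilde\varphi N[g]+\epsilon R_\epsilon[g],$$

*where $\tilde\varphi N$ and $R_\epsilon$ are Lipschitz into $H^{\alpha+1}$.*

*Proof.* Equation (5.1) is (3.1) with angular kernel $\epsilon b$. By Theorem 4.7, the solutions $F$ are bounded in $\mathcal K^\alpha$. The quotient $d=(F_1-F_2)/\|g_1-g_2\|$ satisfies

$$\mathcal Td+\epsilon\,d\,LF_1=\epsilon\big(Q^+(d,F_1)+Q^+(F_2,d)-F_2Ld\big).$$

By (5.2), it is bounded in $\mathcal K^0$. Suppose that it is bounded in $\mathcal K^{\alpha'}$ with $\alpha'<\alpha$, and put $\beta=\min\{\alpha,\alpha'+1/2\}$. By Theorem 4.6(1) and (4.10), the right side is bounded in $X^{\beta,0}_{\rm rap}\cap L^\infty_{\rm rap}$. By Theorem 4.6(3), $d$ is bounded in $\mathcal K^\beta$. After finitely many steps, we find that $F$ is Lipschitz into $\mathcal K^\alpha$.

The function $V=(F-S_tg)/\epsilon$ has zero initial value and satisfies $\mathcal TV=Q^+(F,F)-FLF$. It is therefore also Lipschitz into $\mathcal K^\alpha$. By Theorem 4.6(1), the functions $A=\mathcal DLF$ and $P=\mathcal DQ^+(F,F)$ are Lipschitz into $Y^{\alpha+1}_{\rm tem}$. The same theorem shows that $N[g]$ and

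$$\frac{P(1)-N[g]}\epsilon=\mathcal D\big(Q^+(V,F)+Q^+(S_tg,V)\big)(1)$$

are Lipschitz into $H^{\alpha+1}_{\rm rap}$.

Since $\tilde\varphi g=0$, formula (3.4) gives

$$\Phi_\epsilon[g]=\tilde\varphi\,e^{-\epsilon A(1)}\,\mathcal I(e^{\epsilon A},P)(1).$$

We may multiply $A$ and $P$ by a fixed cutoff equal to $1$ on $\operatorname{supp}\tilde\varphi$. They are then Lipschitz into the space of elements of $Y^{\alpha+1}\cap Z$ supported in a fixed ball. By Corollary 4.4, this space is a Banach algebra on which $\mathcal I$ is bounded. The exponential series shows that $(e^{\pm\epsilon A}-1)/\epsilon$ are Lipschitz into it. Since $\mathcal I(1,P)=P$, the lemma follows. ∎

### 5.2. The response to one oscillation

For $e\in S^2$ and $\lambda\ge1$, put $\omega(z)=e\cdot(x+v/2)$ and

$$w_{\lambda,e}=\lambda^{-\alpha}w\cos(\lambda\omega),\qquad \Lambda_{\lambda,e}(u)=\lambda^{\alpha+1}\int u\,\varphi\,e^{-i\lambda\omega}dz.$$

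Uniformly in $\lambda$ and $e$, and for each $\beta\ge0$, we have

$$\|w_{\lambda,e}\|\le C,\qquad|\Lambda_{\lambda,e}(u)|\le C_\beta\lambda^{\alpha+1-\beta}\|u\|_{H^\beta}.\tag{5.3}$$

**Lemma 5.3.** *There is $c_*>0$ with the following property. For each smooth $g\in\mathcal G$, there are $e\in S^2$ and $J\ge c_*$ such that, for every $\delta>0$,*

$$\lim_{\lambda\to\infty}\Lambda_{\lambda,e}\big(N[g+\delta w_{\lambda,e}]-N[g]\big)=\delta J.$$

*Proof.* Put $\tau=\lambda(s-1/2)$, so that $S_se^{i\lambda\omega}=e^{i\lambda e\cdot x}e^{-i\tau e\cdot v}$. We move $S_{-s}$ onto the test function and expand the cosine into exponentials.

Each resulting term contains a factor $e^{ik\lambda e\cdot x}$, and its other oscillating factors do not depend on $x$. Terms with $k\ne0$ decay faster than any power of $\lambda$, by integration by parts in $x$. These include all terms quadratic in $\delta$, for which $k$ is odd. The terms with $k=0$ add up to

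$$\frac\delta2\int_{|\tau|<\lambda/2}H\Big(\frac12+\frac\tau\lambda,\ \tau e\Big)d\tau,$$

where

$$H(s,p)=\iint\Big[Q^+(e^{-ip\cdot v}S_sw,\,S_sg)+Q^+(S_sg,\,e^{-ip\cdot v}S_sw)\Big]e^{ip\cdot v}S_s\varphi\,dv\,dx .$$

Each of the two modulated test functions has $H^{-r}_v$ norm $O(\langle p\rangle^{-r})$. By Lemma 4.2, $|H(s,p)|\le C\langle p\rangle^{-2r}$. Since $2r>1$ and $H$ is continuous, the limit exists and equals $\delta J(e)$, where

$$J(e)=\frac12\int_{\mathbb R}H(1/2,\tau e)\,d\tau.$$

By the definition of $Q^+$, we have $H(1/2,p)=\int e^{ip\cdot y}d\mu(y)$ for a finite positive measure $\mu$. Here $y$ is $v-v'$ in the first term and $v-v_*'$ in the second. The measure is supported in a ball $|y|\le D$, with $D$ independent of $g$. Since $g\ge w/2$, its mass is at least

$$\mu_0=\int\psi_0^3\,dx\int Q^+(\psi_1,\psi_1)\psi_2\,dv>0 .$$

The function $J$ is real and continuous. Let $\rho_a$ be the centered Gaussian density on $\mathbb R$ with variance $a^2$. Then

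$$\frac12\int H(1/2,\tau e)\,e^{-a^2\tau^2/2}d\tau=\pi\int\rho_a(e\cdot y)\,d\mu(y).$$

The mean of $\rho_a(e\cdot y)$ over $e\in S^2$ equals the mean of $\rho_a$ on $[-|y|,|y|]$. This is at least its mean on $[-D,D]$, which tends to $1/(2D)$ as $a\to0$. By dominated convergence, the mean of $J$ is at least $c_*=\pi\mu_0/(2D)$. Some $e$ therefore has $J(e)\ge c_*$. ∎

### 5.3. Construction of the solution

*Proof of Theorem 5.1.* By Lemma 5.2 and (5.3), there is $C_1$, independent of $\epsilon$, $\lambda$ and $e$, such that

$$|\Lambda_{\lambda,e}(R_\epsilon[g+\delta w_{\lambda,e}]-R_\epsilon[g])|\le C_1\delta$$

whenever both arguments lie in $\mathcal G$. Fix any $0<\epsilon\le\min\{\epsilon_0,c_*/(4C_1)\}$, and write $\Phi=\Phi_\epsilon$.

Let $\delta>0$ be small. We construct smooth functions $g_j$, starting from $g_0=w$, where $g_j$ is one of

$$g_{j-1}\qquad\text{and}\qquad g_{j-1}+\delta^jw_{\lambda_j,e_j}.\tag{5.4}$$

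For small $\delta$, all such functions lie in $\mathcal G$, whatever the $\lambda_j$ and $e_j$.

Given $g_{j-1}$, choose $e_j$ by Lemma 5.3. Then choose $\lambda_j\ge2^{j^2}$ so large that the values of $\Lambda_{\lambda_j,e_j}\circ\Phi$ at the two functions (5.4) differ by at least $c_*\delta^j/2$. Let $g_j$ be one of the two at which

$$|\Lambda_{\lambda_j,e_j}(\Phi[g_j])|\ge c_*\delta^j/4.$$

The $g_j$ converge to a continuous $g\in\mathcal G$, with $\|g-g_j\|\le C\delta^{j+1}$. By Lemma 5.2 and (5.3), if $\delta$ was chosen small enough, then

$$|\Lambda_{\lambda_j,e_j}(\Phi[g])|\ge c_*\delta^j/4-C\delta^{j+1}\ge c_*\delta^j/8$$

for every $j$.

If $\Phi[g]$ belonged to $H^\beta$ for some $\beta>\alpha+1$, then (5.3) would give $\delta^j\le C2^{-j^2(\beta-\alpha-1)}$ for all $j$, which is impossible. Hence $f_0=\epsilon g$ and $f=\epsilon F$ have the required property. Finally, $f_0=0$ and $f^\#=\Gamma_2^\#$ near $\operatorname{supp}\tilde\varphi$, which gives the last assertion of the theorem. ∎

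## 6. Conclusion

We have found the exact range of Sobolev orders in which the singularities of bounded solutions of the cutoff Boltzmann equation follow free transport. For $-2<\gamma\le1$ and data in $H^\alpha$, the law (4.1) holds for $\beta\le\alpha+1$, and it can fail at every larger order. The new singularities arise when a spatial oscillation passes, in one collision, to particles of a different velocity. For hard and Maxwellian potentials, singularities of all orders decay exponentially as long as the solution stays bounded and its density stays bounded below.

Our theorems assume that the solution is bounded, and they do not address whether large solutions remain so. For very soft potentials, $\gamma\le-2$, we proved a gain of every order below $3+\gamma$, and we do not claim that this is optimal. Integrable but unbounded angular kernels are also left open.
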